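# Optimal tests of macroscopic realism with the spatiotemporal Born rule

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that, for any number $m$ of time steps and dichotomic projective measurements of any rank, macroscopic realism holds if and only if the spatiotemporal Born rule agrees with the Lüders–von Neumann distribution on every subset of the times. We then determine exactly how much of this condition must be checked. The smallest sufficient number of subsets is $\lfloor m^2/4\rfloor$ for a qubit, $2^{m-2}$ for a qutrit, and $2^{m-1}-1$ in every dimension $d\ge4$. For invertible dynamics, which includes all Lindblad evolutions, any violation already appears in a sequence of at most $3$, $9$ and $2d^2-4d+5$ measurements, respectively, and these three numbers are attained. With unsharp measurements of generic sharpness, a single comparison suffices. Finally, we show that no spatiotemporal state gives an exact test for three-outcome measurements.

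## I. Introduction

Macroscopic realism (MR) requires that an observable have definite values which can be read without changing its later statistics [1]. For sequential measurements, it is equivalent to the no-signaling in time (NSIT) conditions together with the arrow of time [2,3], that is, to Kolmogorov consistency of the measured distributions. For rank-one measurements and Markovian dynamics, consistency reduces to the Chapman–Kolmogorov equations, so three measurement times suffice [4,5]. Degenerate observables behave differently, because their eigenspaces carry information from one measurement to the next [6,7]. To our knowledge, the number of measurements needed in that case has not been determined.

A second description of sequential measurements is the pseudo-density matrix (PDM) [8–10]. Its Born rule gives a quasiprobability [11], which differs from the Lüders–von Neumann (LvN) distribution by a disturbance term [12,13]. Comar *et al.* [14] turned this term into a test of MR. For two times, they related its vanishing to NSIT. For three times and rank-one projectors, they showed that two vanishing disturbance terms imply NSIT, and they conjectured an extension to $m$ times. Related work has developed multi-time Kirkwood–Dirac distributions [15], shown that they equal the LvN distribution for certain classical dynamics [16], and characterized a stronger notion of MR at three times through quasiprobabilities [17].

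In this paper, we prove the $m$-time statement for dichotomic measurements of any rank (Theorem 1). The proof is elementary, and the resulting criterion involves exponentially many experiments with up to $m$ measurements each. Our main results, Theorems 2 and 3, give the exact extent to which these two costs can be reduced:

| Dimension | Experiments needed (any channels) | Measurements per experiment needed (invertible channels) |
|---|---|---|
| $2$ | $\lfloor m^2/4\rfloor$ | $3$ |
| $3$ | $2^{m-2}$ | $9$ |
| $d\ge4$ | $2^{m-1}-1$ | $2d^2-4d+5$ |

The entry $3$ is known [4,5]. The upper bounds in the last column start from a linear-independence argument that is standard for probabilistic automata [18], quantum hidden Markov models [19] and read-once branching programs [20]. That argument gives a bound of order $d^2$. The exact values require positivity, the structure of the Lüders rule, and matching constructions.

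Section II fixes the definitions, and Section III presents the results. Section IV discusses three time steps and measurements with more outcomes, and Section V concludes. The longer proofs are in the appendices.

## II. Background

### A. The PDM and the spatiotemporal Born rule

A *process* on a $d$-level system consists of a state $\rho$ at time $1$, channels $\mathcal E_s$ from time $s$ to time $s+1$, and a projective measurement $\{\Pi^s_a\}_a$ at each time $s\in[m]=\{1,\dots,m\}$. Each measurement has at least two nonzero projectors. The process is *dichotomic* if each has exactly two, labeled $a=\pm1$. A *context* is a nonempty set $T\subseteq[m]$ of times at which measurements are actually made.

A *word* $w=(w_1,\dots,w_m)$ is a list of linear maps on Hermitian operators, called its *letters*. We write $\mathbb 1$ for the identity map. The value of a word is

$$c(w)=\operatorname{Tr}\big[w_m\,\mathcal E_{m-1}\,w_{m-1}\cdots\mathcal E_1\,w_1(\rho)\big],\tag{1}$$

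which is linear in each letter. Letters that we do not specify equal $\mathbb 1$. With $L^s_a(X)=\Pi^s_aX\Pi^s_a$, the LvN distribution of a context is

$$\mathbf P_T(a)=c(L^s_{a_s}\text{ for }s\in T).\tag{2}$$

Let $M_s$ be the operator defined by $\mathcal E_s(X)=\operatorname{Tr}_s[(X\otimes\mathbb I)M_s]$. The PDM $R=R_{1\cdots m}$ is given by $R_1=\rho$ and $R_{1\cdots s+1}=\frac12\{R_{1\cdots s}\otimes\mathbb I,\ \mathbb I\otimes M_s\}$ [9,10]. It satisfies

$$\operatorname{Tr}[R\,(O_1\otimes\cdots\otimes O_m)]=c\big(\tfrac12\{O_1,\cdot\},\dots,\tfrac12\{O_m,\cdot\}\big).\tag{3}$$

Indeed, let $X_s$ be the partial trace of $R_{1\cdots s}(O_1\otimes\cdots\otimes O_{s-1}\otimes\mathbb I)$ over the first $s-1$ factors. The recursion and cyclicity of the trace give $X_{s+1}=\mathcal E_s(\frac12\{O_s,X_s\})$.

The spatiotemporal Born rule defines $\mathbf Q_T(a)$ as Eq. (3) with $O_s=\Pi^s_{a_s}$ for $s\in T$ and $O_s=\mathbb I$ otherwise. The disturbance term is

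$$\mathbf D_T=\mathbf Q_T-\mathbf P_T,$$

and we say that $T$ *passes* if $\mathbf D_T=0$. For $S\subseteq T$, the marginal of $\mathbf Q_T$ on $S$ is $\mathbf Q_S$. Single times always pass. If $T$ passes, so does $T$ with its last time removed, as one sees by summing over the last outcome.

### B. Macroscopic realism and no-signaling in time

Following Ref. [3], *MR holds on $T$* if, for every context $S\subseteq T$, the distribution $\mathbf P_S$ is the marginal of $\mathbf P_T$. The process satisfies MR if this holds on $[m]$.

Define

$$\Delta_s=\sum_aL^s_a,\qquad K_s=\mathbb 1-\Delta_s .$$

The map $K_s$ keeps the coherences between different outcomes, and $\operatorname{Tr}K_s(X)=0$. The maps $K_s$ and $L^s_a$ are mutually orthogonal idempotents that sum to $\mathbb 1$. Their real span is a commutative algebra $\mathcal A_s$. A *word on $T$* has $w_s\in\mathcal A_s$ for $s\in T$ and $w_s=\mathbb 1$ elsewhere.

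In the dichotomic case, put $A_s=\Pi^s_+-\Pi^s_-$ and $J_s=\frac12\{A_s,\cdot\}=L^s_+-L^s_-$. Then $J_s^2=\Delta_s$ and $\mathcal A_s=\operatorname{span}\{\mathbb 1,J_s,K_s\}$. The distributions are determined by their correlators, which for $S\subseteq T$ are

$$\Big\langle\prod_{s\in S}a_s\Big\rangle_{\mathbf P_T}=c(J\text{ on }S,\ \Delta\text{ on }T\setminus S),\qquad \Big\langle\prod_{s\in S}a_s\Big\rangle_{\mathbf Q_T}=c(J\text{ on }S).\tag{4}$$

Thus $\mathbf Q$ takes each correlator from the experiment that measures only the times involved. This is the construction behind operational quasiprobabilities [21] and Halliwell's quasiprobability [13].

## III. Main results

### A. Any number of time steps

We first rewrite the NSIT conditions in terms of words.

**Lemma 1.** *For any process, MR holds on $T$ if and only if $c(w)=0$ for every word on $T$ that has a letter $K_s$.*

*Proof.* MR holds on $T$ exactly when $\sum_{a_s}\mathbf P_S=\mathbf P_{S\setminus\{s\}}$ for all $s\in S\subseteq T$, with $\mathbf P_\emptyset=1$. The difference of the two sides is, up to sign, the value of the word with $K_s$ at $s$ and letters $L^r_{a_r}$ on $S\setminus\{s\}$. Since $\mathbb 1$ and the $L^r_a$ span $\mathcal A_r$, the claim follows by linearity. ∎

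**Theorem 1.** *For a dichotomic process and any context $T$,*

$$\mathbf D_T(a)=\sum_{\emptyset\ne U\subseteq T}2^{-|U|}\,c\big(K\text{ on }U,\ L^s_{a_s}\text{ on }T\setminus U\big).\tag{5}$$

*MR holds on $T$ if and only if every context $S\subseteq T$ passes. The "if" part holds for any number of outcomes.*

*Proof.* For two outcomes, $\frac12\{\Pi^s_a,\cdot\}=\frac12(\mathbb 1+aJ_s)=L^s_a+\frac12K_s$. Expanding Eq. (3) gives Eq. (5). If MR holds on $T$, Lemma 1 makes every term of Eq. (5) vanish, for $T$ and for each of its subsets. Conversely, if $\mathbf P_S=\mathbf Q_S$ for all $S\subseteq T$, then the $\mathbf P_S$ are marginals of $\mathbf P_T$, because the $\mathbf Q_S$ are marginals of $\mathbf Q_T$. ∎

### B. The number of tests

Call a family of contexts *complete in dimension $d$* if every dichotomic $d$-level process that passes on all its members satisfies MR.

**Theorem 2.** *Let $m\ge2$. The following families are complete, and no complete family is smaller.*

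1. *For $d=2$: the $\lfloor m^2/4\rfloor$ sets $\{s\in[m]:s\equiv r \bmod\delta\}$, $1\le\delta<m$, that have at least two elements.*
2. *For $d=3$: the $2^{m-2}$ contexts that contain both $1$ and $m$.*
3. *For $d\ge4$: the $2^{m-1}-1$ contexts that contain $m$ and at least one other time.*

*For $d\ge3$, each listed context is the only failing context of some process.*

The proof is given in Appendix A. For a qubit, it is therefore optimal to sample the times stroboscopically, with every period and offset.

### C. The number of measurements in a test

For $d\ge3$, Theorem 2 provides processes whose only failing context is $[m]$. For general channels, arbitrarily long sequences may thus be needed. The situation changes if the channels are invertible as linear maps. This holds for unitary evolution and for every Lindblad equation, with or without time dependence. Define

$$n_2=3,\qquad n_3=9,\qquad n_d=2d^2-4d+5\quad(d\ge4).$$

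**Theorem 3.** *Consider a $d$-level process with invertible channels and projective measurements with any ranks and numbers of outcomes. If MR holds on every context of at most $n_d$ times, then it holds on all contexts. In particular, a dichotomic process with invertible channels satisfies MR if and only if $\mathbf D_T=0$ whenever $|T|\le n_d$.*

*The number $n_d$ is optimal. For each $d\ge2$ there is a process with $m=n_d$, one fixed dichotomic observable, and channels generated by a time-dependent Lindblad equation, which violates MR on $[m]$ and on no proper subset.*

The proof is given in Appendix B. Since $n_d$ does not depend on $m$, the theorem also applies to a continuum of times. If the statistics of a Lindblad evolution are consistent for up to $n_d$ measurements, they are consistent for any number. By Kolmogorov's extension theorem, they are then those of a classical stochastic process.

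### D. Unsharp measurements

Theorem 2 concerns sharp measurements. Suppose instead that, at every time $s$, we measure the effects $E^s_a=\frac12(\mathbb I+a\lambda_sA_s)$ with the update $X\mapsto\sqrt{E^s_a}\,X\sqrt{E^s_a}$, where $0<\lambda_s<1$. Let $\mathbf P^\lambda$ be the resulting distribution, and let $\mathbf Q^\lambda(a)=\operatorname{Tr}[R\bigotimes_sE^s_{a_s}]$.

**Theorem 4.** *If a dichotomic process satisfies MR, then $\mathbf Q^\lambda=\mathbf P^\lambda$ for all $\lambda\in(0,1)^m$. If it violates MR, then $\mathbf Q^\lambda\ne\mathbf P^\lambda$ for Lebesgue-almost every $\lambda$.*

*Proof.* Put $\eta_s=1-\sqrt{1-\lambda_s^2}$. The update is $\frac12(\mathbb 1-\eta_sK_s+a\lambda_sJ_s)$, whereas $\frac12\{E^s_a,\cdot\}=\frac12(\mathbb 1+a\lambda_sJ_s)$. The correlators of $\mathbf P^\lambda$ and $\mathbf Q^\lambda$ on a set $S$ therefore differ by

$$\prod_{s\in S}\lambda_s\sum_{\emptyset\ne U\subseteq[m]\setminus S}\ \prod_{s\in U}(-\eta_s)\ c(J\text{ on }S,\ K\text{ on }U).$$

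By Lemma 1, MR holds exactly when all the coefficients $c(J\text{ on }S,\ K\text{ on }U)$ with $U\neq\emptyset$ vanish. If MR fails, one of the sums is a nonzero polynomial in $\eta$, and its zero set has measure zero. The change of variables $\lambda\mapsto\eta$ is a diffeomorphism of $(0,1)^m$. ∎

## IV. Examples and limits of the test

### A. Discussion for three time steps

For $m=3$ and $d\le3$, Theorem 2 selects the contexts $\{1,2,3\}$ and $\{1,3\}$. These are the two tests of Ref. [14], which therefore remain sufficient for degenerate dichotomic qutrit observables. For $d\ge4$, there is a process that passes both tests and fails on $\{2,3\}$. The rank-one hypothesis in Ref. [14] thus cannot simply be dropped, already for two qubits.

### B. Discussion for more than two outcomes

The two-time equivalence in Ref. [14] is stated for general projective measurements. Its proof, however, identifies $\sum_i\Pi_i\rho\Pi_i$ with $\Pi_i\rho\Pi_i+(\mathbb I-\Pi_i)\rho(\mathbb I-\Pi_i)$, which in general requires two outcomes. With more outcomes, NSIT constrains only sums of interference terms [22]. We now show that the equivalence then fails, and that replacing the PDM by another operator cannot repair it.

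Take a qutrit with trivial evolution and the vectors

$$\psi=\tfrac1{\sqrt5}(\sqrt2,\sqrt2,1),\qquad \phi=\tfrac1{\sqrt5}(\sqrt2,\sqrt2,-1).$$

Prepare $\psi$, and let the second measurement be $\{\Pi_\phi,\mathbb I-\Pi_\phi\}$, where $\Pi_v$ denotes the projector onto $v$. If the first measurement is in the standard basis, then

$$\mathbf P(i,\phi)=\tfrac1{25}(4,4,1),\qquad \mathbf Q(i,\phi)=\tfrac1{25}(6,6,-3).\tag{6}$$

The entries of $\mathbf P$ sum to $9/25=|\langle\phi|\psi\rangle|^2$. Hence MR holds, although $\mathbf D\ne0$.

**Proposition 1.** *For this preparation and second measurement, no operator $R'$ satisfies $\operatorname{Tr}[R'(\Pi_i\otimes\Pi_\phi)]=\mathbf P(i,\phi)$ for all first measurements $\{\Pi_i\}$ that respect MR.*

*Proof.* Suppose that $R'$ exists, and put $g(X)=\operatorname{Tr}[R'(X\otimes\Pi_\phi)]-\frac35\langle\phi|X|\psi\rangle$. Let $v$ be a real unit vector with $v\perp\psi$, $v\perp\phi$ or $v=\psi$. The measurement $\{\Pi_v,\mathbb I-\Pi_v\}$ leaves the probability of $\phi$ unchanged, so it respects MR. In each of the three cases $\mathbf P(v,\phi)=\frac35\langle\phi|\Pi_v|\psi\rangle$, so $g(\Pi_v)=0$.

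The projectors of the first two kinds span $3+3-1=5$ dimensions. The functional $\langle\phi|\cdot|\psi\rangle$ vanishes on them but not on $\Pi_\psi$. Hence $g$ vanishes on the six-dimensional space of real symmetric matrices. Then $R'$ reproduces $\mathbf Q$ in Eq. (6), rather than $\mathbf P$. ∎

## V. Discussion and Conclusions

The spatiotemporal Born rule tests MR exactly for dichotomic measurements at any number of times, and Proposition 1 rules out the same statement for three outcomes. Since the ranks are arbitrary, our results also cover a system coupled to a finite environment with memory. One includes the environment in the system and takes $d$ to be the total dimension.

Theorems 2 and 3 quantify how well a violation can be hidden. With arbitrary channels, a four-level system can confine it to any single context that ends at the last time. With invertible channels, it must appear within $n_d$ measurements, and it can be postponed exactly that long.

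All our statements concern exact equalities. The violations in the extremal examples are very small, and we make no claim about the number of runs needed to detect them. This also applies to Theorem 4. The bound $n_d$ holds for unitary dynamics and for time-independent Lindblad generators, but we have not determined the optimal values within these smaller classes.

## Appendix A: Proof of Theorem 2

### 1. Completeness

**Case $d\ge4$.** A context that does not contain $m$ is obtained from a listed one by removing the last time. So all contexts pass, and Theorem 1 applies.

**Case $d=3$.** Each measurement has a rank-one projector, which we label $+$. Removing last times shows that every context containing $1$ passes. We prove by induction on $|T|$ that every context $T$ with $1\notin T$ passes too. Single times pass, so let $|T|\ge2$.

Let $s\in T$ be any time other than the last, and put $T'=T\cap[s]$. Write the outcomes with $a_s=+$ as $(a_<,+,a_>)$. Since $L^s_+(X)=\operatorname{Tr}(\Pi^s_+X)\,\Pi^s_+$, there is a function $\beta(a_>)$ with

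$$\mathbf P_T(a_<,+,a_>)=\mathbf P_{T'}(a_<,+)\,\beta(a_>).$$

The same identity, with the same $\beta$, holds for $T\cup\{1\}$ and $T'\cup\{1\}$. Both of these contexts pass, so summing over $a_1$ gives

$$\mathbf Q_T(a_<,+,a_>)=\mathbf Q_{T'}(a_<,+)\,\beta(a_>).$$

By induction $\mathbf D_{T'}=0$, so $\mathbf D_T$ vanishes whenever $a_s=+$. It is therefore supported on the two strings $(-,\dots,-,\pm)$. Its two values have zero sum, by normalization. They have zero difference, by Eq. (4) with $S=T$. Hence $\mathbf D_T=0$.

**Case $d=2$.** There are $\min(\delta,m-\delta)$ listed sets with step $\delta$, which gives $\lfloor m^2/4\rfloor$ in total.

All projectors have rank one. So each $\mathbf P_T$ is a Markov chain, whose transition probabilities between consecutive elements $s<t$ of $T$ are

$$\Gamma_{ts}(b|a)=\operatorname{Tr}[\Pi^t_b\,\mathcal E_{t-1}\cdots\mathcal E_s(\Pi^s_a)].$$

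Any pair $s<t$ is consecutive in a listed set $T$ with step $t-s$. Taking marginals of $\mathbf Q_T=\mathbf P_T$ gives

$$\mathbf Q_{\{s,t\}}(a,b)=\mathbf Q_{\{s\}}(a)\,\Gamma_{ts}(b|a).\tag{A1}$$

The set with step one gives $\mathbf Q_{[m]}=\mathbf P_{[m]}$. Thus $\mathbf Q_{[m]}$ is a Markov chain, and so is each of its marginals $\mathbf Q_S$. The chains $\mathbf Q_S$ and $\mathbf P_S$ have the same initial distribution. By Eq. (A1), they have the same transitions from every state of nonzero probability. Hence $\mathbf Q_S=\mathbf P_S$.

### 2. Minimality

We use the same observable $A=\Pi_+-\Pi_-$ at all times. Its ranks are $(p,q)=(1,1)$ for $d=2$, $(1,2)$ for $d=3$, and $(2,d-2)$ for $d\ge4$. Put

$$\tau=\frac{\Pi_+}{2p}+\frac{\Pi_-}{2q},\qquad \sigma=\frac{\Pi_+}{2p}-\frac{\Pi_-}{2q}.\tag{A2}$$

The map $J$ exchanges $\tau$ and $\sigma$. Choose Hermitian operators, orthonormal in the Hilbert–Schmidt product, as follows. The operators $Y$ and $Y'$ are block off-diagonal. The operator $Z_\pm$ is traceless and supported on $\Pi_\pm$, and is used only when that projector has rank at least two. Fix $\mu>0$ such that $\rho_0=\tau+\mu Y'$ is positive definite.

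Consider the initial state $\rho_0$ and the maps

$$\mathcal E_s(X)=\operatorname{Tr}(X)\,\rho_0+\epsilon\operatorname{Tr}(B_sX)\,C_{s+1},$$

with $B_s$ Hermitian and $C_{s+1}$ Hermitian and traceless. These are channels for small $\epsilon>0$, because the first term has a positive definite Choi matrix.

Fix $r<t$. Time $r$ is a *source*, time $t$ is a *readout*, each time in between is a *wire* or a *gate*, and all other times are *idle*. The roles fix the operators:

| Role | $C_s$ | $B_s$ | $\omega_s(\mathbb 1),\ \omega_s(\Delta),\ \omega_s(J)$ |
|---|---|---|---|
| idle | $0$ | $0$ | $1,\ 1,\ 0$ |
| source | $0$ | $\mathbb I-Y'/\mu$ | $0,\ 1,\ 0$ |
| wire | $Y$ | $Y$ | $1,\ 0,\ 0$ |
| gate, $d=3$ | $Z_-+Y$ | $Z_--Y$ | $0,\ 1,\ -1$ |
| gate, $d\ge4$ | $Z_++Z_-+Y$ | $\frac12(Z_++Z_-)-Y$ | $0,\ 1,\ 0$ |
| readout | $\sigma$ | $0$ | $0,\ 0,\ 1$ |

We also allow $r=0$. This means that there is no source and that the initial state is $\rho_0+\epsilon C_1$.

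Let $\chi(w)=\operatorname{Tr}w(\rho_0)$, so that $\chi(\mathbb 1)=\chi(\Delta)=1$ and $\chi(J)=0$. The weights in the last column are defined as follows:

- at an idle time, $\omega_s(w)=\chi(w)$;
- at the source, $\omega_s(w)=\operatorname{Tr}[B_s\,w(\rho_0)]$;
- at a wire or gate, $\omega_s(w)=\operatorname{Tr}[B_s\,w(C_s)]$;
- at the readout, $\omega_s(w)=\operatorname{Tr}w(\sigma)$.

At a wire or gate we also have $\operatorname{Tr}w(C_s)=0$ and $\operatorname{Tr}[B_s\,w(\rho_0)]=0$. The components along $\rho_0$ and $C_s$ therefore propagate separately between source and readout. For words with letters in $\{\mathbb 1,\Delta,J\}$, this gives

$$c(w)=\prod_s\chi(w_s)+\epsilon^{\,t-r}\prod_s\omega_s(w_s).\tag{A3}$$

The first term describes independent fair coins. Each example below has a time with $\omega_s(\mathbb 1)=\omega_s(J)=0$, so $\mathbf Q$ is uniform by Eq. (4). Consequently, a context fails exactly when the second term of Eq. (A3) is nonzero for some word with letters $\Delta$ or $J$ on that context and $\mathbb 1$ elsewhere.

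**Case $d\ge4$.** Given a listed context $T$, take $r=0$ and $t=m$. Put gates on $T\setminus\{m\}$ and wires at the remaining times before $m$. Then $T$ is the only failing context, so every complete family contains it.

**Case $d=3$.** Given a listed context $T$, take $r=1$ and $t=m$. Put gates on $T\setminus\{1,m\}$ and wires at the remaining times in between. Again $T$ is the only failing context.

**Case $d=2$.** Given $r<t$, put wires at all times in between. A context fails exactly when $r$ and $t$ are consecutive elements of it. A complete family must contain such a context for each of the $\lfloor m^2/4\rfloor$ pairs with $r\le\lfloor m/2\rfloor<t$. No context serves two of these pairs. ∎

## Appendix B: Proof of Theorem 3

### 1. The upper bound

Take a context that violates MR while none of its proper subsets does. Relabel its times as $1,\dots,k$, composing the channels in between. We must show $k\le n_d$, so assume $k\ge4$. Put $N=d^2$, and call the times $1<s<k$ *interior*. Lemma 1 and minimality give:

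**(M)** A word that has both a letter $K$ and a letter $\mathbb 1$ has value zero.

Call a word *elementary* if each letter is $K_s$ or some $L^s_a$. By Lemma 1 and linearity, some elementary word with a letter $K$ has nonzero value. Among these, choose $w$ with the largest number of letters $K$. Its last letter is not $K$, since $K$ has traceless output.

**Step 1.** *Let $s$ be interior and let $\Pi^s_a$ have rank one. An elementary word $w'$ with $w'_s=L^s_a$ and a letter $K$ elsewhere has value zero.*

The rank-one letter factorizes the value as $c(w')=\alpha\beta$, where

$$\alpha=c(w'_1,\dots,w'_{s-1},L^s_a,\mathbb 1,\dots,\mathbb 1),\qquad \beta=\operatorname{Tr}[w'_k\mathcal E_{k-1}\cdots w'_{s+1}\mathcal E_s(\Pi^s_a)].$$

If a letter $K$ precedes $s$, then $\alpha=0$ by (M). Otherwise $\alpha$ is an entry of $\mathbf P_{[s]}$, and MR on $[s]$ gives $0\le\alpha\le\mathbf P_{\{s\}}(a)$. In that case a letter $K$ follows $s$, so (M) gives

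$$\mathbf P_{\{s\}}(a)\,\beta=c(\mathbb 1,\dots,\mathbb 1,L^s_a,w'_{s+1},\dots,w'_k)=0.$$

Hence $\alpha\beta=0$ in both cases.

**Step 2.** *If $s$ is interior and $w_s\ne K_s$, then $d\ge4$ and $\operatorname{rank}K_s\ge4(d-2)$.*

Write $w_s=L^s_b$. By Step 1, the rank $p$ of $\Pi^s_b$ is at least two. Suppose that all other projectors at time $s$ have rank one, and expand

$$L^s_b=\mathbb 1-K_s-\sum_{a\ne b}L^s_a.$$

The resulting words vanish by (M), by the choice of $w$, and by Step 1, respectively. This contradicts $c(w)\neq0$. So another projector has rank at least two, which gives $2\le p\le d-2$. Therefore $\operatorname{rank}K_s\ge2p(d-p)\ge4(d-2)$.

We now use invertibility. Conjugate the letters at time $s$ by $\Phi_s=\mathcal E_{s-1}\cdots\mathcal E_1$, replacing $w_s$ by $\Phi_s^{-1}w_s\Phi_s$ and keeping the same symbols. All letters then act on one real $N$-dimensional space, and $c(w)=e\,w_k\cdots w_1\rho$, where $e$ is the trace functional. Put

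$$v_j=w_j\cdots w_1\rho,\qquad g_j=e\,w_k\cdots w_{j+1},$$

with $v_0=\rho$ and $g_k=e$. Then $g_jv_j=c(w)\ne0$ for all $j$. For a time $t$ with $w_t=K_t$, define

$$V=\operatorname{span}(\mathcal A_{t-1}\cdots\mathcal A_1\rho),\qquad W=\operatorname{span}(e\,\mathcal A_k\cdots\mathcal A_{t+1}).$$

**Step 3.** *If $t\ge3$, then $\dim V\ge t+1$. If $t\le k-2$, then $\dim W\ge k-t+2$.*

For $i<j<t$, (M) gives $g_jv_i=0$. Hence $v_0,\dots,v_{t-1}$ are linearly independent. For $2\le j<t$, the functional $g_j$ also annihilates $\mathcal A_2\rho$, again by (M). Any vector of $\mathcal A_2\rho$ outside $\operatorname{span}(v_0,v_1)$ is therefore independent of all of $v_0,\dots,v_{t-1}$.

Suppose that there is no such vector. There are two possibilities.

- If $\mathcal A_2\rho$ is two-dimensional, it equals $\operatorname{span}(v_0,v_1)$. It is invariant under $w_2$, so it contains $v_2$. This contradicts independence.
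- If $\mathcal A_2\rho$ is one-dimensional, then $\rho$ is fixed by one of the orthogonal idempotents at time $2$. This cannot be $K_2$, so $\mathbf P_{\{2\}}(a)=1$ for some $a$. By MR on $\{1,2\}$, every positive operator $\mathcal E_1(\Pi^1_b\rho\Pi^1_b)$ is then supported on $\Pi^2_a$. So $L^2_a$ fixes $v_1$, and $v_2\in\{0,v_1\}$. This again contradicts independence.

This proves the first claim.

Similarly, $g_jv_i=0$ for $t\le i<j\le k$, so $g_t,\dots,g_k$ are independent. The space $e\mathcal A_{k-1}$ annihilates $v_t,\dots,v_{k-2}$ by (M). Any functional in it outside $\operatorname{span}(g_k,g_{k-1})$ is therefore independent of all of $g_t,\dots,g_k$. Such a functional exists. Indeed, $e\mathcal A_{k-1}$ has dimension at least two, since there are at least two outcomes. If it were contained in $\operatorname{span}(g_k,g_{k-1})$, it would equal this span and would contain $g_{k-2}=g_{k-1}w_{k-1}$, which is impossible. This proves the second claim.

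**Step 4.** If $w$ has a letter $K$ at a time $t\le2$ or $t=k-1$, Step 3 gives $k\le N$.

For $d\le3$, all interior letters are $K$ by Step 2. For $d=3$ this gives $k\le9$. For $d=2$ we have $w_2=K_2$ and $w_3=K_3$. Expanding $K_2=\mathbb 1-L^2_+-L^2_-$ gives $c(w)=0$ by (M) and Step 1. So $k\ge4$ is impossible for a qubit.

Now let $d\ge4$. Since $N\le n_d$, we may assume that all letters $K$ lie at times $3\le t\le k-2$. Let $t$ be the first such time, and put $s=t-1$. Then $s$ is interior and $w_s\ne K_s$.

Since $K_s\mathcal A_s=\mathbb RK_s$, each number $gK_sv$ with $g\in W$ and $v\in V$ is a linear combination of values of words with $K_s$ at time $s$ and $\mathbb 1$ at time $t$. These vanish by (M). Thus $W$ annihilates $K_sV$, and

$$\dim V-(N-\operatorname{rank}K_s)\le\dim K_sV\le N-\dim W.$$

Steps 2 and 3 now give

$$k+3\le\dim V+\dim W\le2d^2-4(d-2),$$

that is, $k\le2d^2-4d+5$. The statement about $\mathbf D_T$ follows from Theorem 1.

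### 2. Realizing linear models by Lindblad evolution

The optimal examples are first built as real matrices. We use the observable $A$, the ranks $(p,q)$ and the operators of Eq. (A2).

**Lemma 2.** *Fix a basis of $\mathbb R^N$ containing a vector $u$. Let $\hat J_1,\dots,\hat J_k$ be diagonalizable matrices with eigenvalues $+1,-1,0$ of multiplicities $p^2,q^2,2pq$. Suppose that each $\hat J_s$ exchanges $u$ with another basis vector $y_s$ and preserves the span of the remaining ones. Let $\Lambda_\epsilon$ fix $u$ and multiply all other basis vectors by $\epsilon$.*

*For small $\epsilon>0$, there is a process with observable $A$ and channels generated by a time-dependent Lindblad equation such that*

$$c(w)=\langle u|\hat w_k\Lambda_\epsilon\hat w_{k-1}\cdots\Lambda_\epsilon\hat w_1|u\rangle.\tag{B1}$$

*Here the letters $\mathbb 1$, $J$ and $K$ at time $s$ are represented by $\mathbb 1$, $\hat J_s$ and $\hat K_s=\mathbb 1-\hat J_s^2$.*

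*Proof.* The Hermitian operators split into $\operatorname{span}(\tau,\sigma)$ and the space of operators $X$ with $\operatorname{Tr}\Pi_\pm X=0$. On the latter, $J$ has eigenvalues $+1,-1,0$ with multiplicities $p^2-1,\ q^2-1,\ 2pq$. Hence there are linear isomorphisms $F_s$ from $\mathbb R^N$ to the Hermitian operators with

$$F_su=\tau,\qquad F_sy_s=\sigma,\qquad F_s\hat J_s=JF_s,\qquad \operatorname{Tr}F_sx=\langle u|x\rangle.$$

We may compose $F_s$ with the reflection of one block off-diagonal direction, which preserves these properties. So we can arrange that every $G_s=F_{s+1}F_s^{-1}$ has positive determinant. The choice $\rho=\tau$ and $\mathcal E_s=F_{s+1}\Lambda_\epsilon F_s^{-1}$ gives Eq. (B1).

It remains to generate these maps. With $\Omega(X)=\operatorname{Tr}(X)\,\tau$, we have $\mathcal E_s=\Omega+\epsilon\,G_s(\mathbb 1-\Omega)$. The invertible maps that preserve the trace, fix $\tau$ and have positive determinant form a connected group. Join $\mathbb 1$ to $G_s$ by a smooth path $G(\theta)$, $0\le\theta\le1$, in this group.

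For large $\gamma$, the map $\Psi_\theta=\Omega+\gamma^{-1}\dot GG^{-1}$ is a channel for all $\theta$, because $\Omega$ has a positive definite Choi matrix. So $\gamma(\Psi_\theta-\mathbb 1)$ is a Lindblad generator. Differentiation shows that its propagator is $\Omega+e^{-\gamma\theta}G(\theta)(\mathbb 1-\Omega)$. At $\theta=1$ this equals $\mathcal E_s$ with $\epsilon=e^{-\gamma}$. ∎

We expand Eq. (B1) as a sum over paths of basis vectors from $u$ to $u$. By Lemma 1, it suffices to find a model with $k=n_d$ and two properties. Among words with letters in $\{\mathbb 1,J,K\}$ that contain a $K$, some word has nonzero value, and every word with nonzero value has no letter $\mathbb 1$.

### 3. Optimality for $d\ge4$

Here $(p,q)=(2,d-2)$. Put

$$\kappa=4(d-2),\qquad \ell=N-3,\qquad h=\ell-\kappa\ge5,\qquad t=h+2,\qquad k=t+\ell+1 .$$

Then $k=2d^2-4d+5$. Use the basis $u,y,y',x_1,\dots,x_\ell$, and list the vectors $x_i$ in the second order

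$$(z_1,\dots,z_\ell)=(x_h,x_{h-1},\dots,x_1,\ x_{h+1},\dots,x_\ell).$$

The matrix $\hat J_s$ exchanges the following pairs:

| Time $s$ | Exchanged pairs |
|---|---|
| $1$ | $(u\ y)$ |
| $2$ | $(u\ y'),\ (y\ x_1)$ |
| $j+2$, for $1\le j<h$ | $(u\ y),\ (x_j\ x_{j+1})$ |
| $t$ | $(u\ y)$ |
| $t+j$, for $1\le j<\ell$ | $(u\ y),\ (z_j\ z_{j+1})$ |
| $k-1$ | $(u\ y'),\ (z_\ell\ y)$ |
| $k$ | $(u\ y)$ |

It annihilates $\kappa$ basis vectors, which we call the kernel vectors at time $s$:

- for $s<t+h$ with $s\ne t$, they are $x_{h+1},\dots,x_\ell$;
- for $s=t$, they are $x_h,x_{h+2},\dots,x_\ell$;
- for $s\ge t+h$, they are any $\kappa$ of the $x_i$ not exchanged at time $s$.

The last choice is possible because $\ell-2\ge\kappa$. The remaining basis vectors are eigenvectors with eigenvalue $\pm1$. Each exchange contributes one eigenvalue of each sign, and there are at most two exchanges. The signs can therefore be chosen to give the multiplicities $4$ and $(d-2)^2$, and Lemma 2 applies.

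Each of $\mathbb 1$, $\hat J_s$, $\hat K_s$ and $\Lambda_\epsilon$ sends a basis vector to a multiple of a basis vector, so a word determines at most one path. A letter $K$ at time $s$ requires the path to be on a kernel vector. Apart from $x_h$ at time $t$, every kernel vector at time $s$ is either exchanged at no earlier time or exchanged at no later time. A path from $u$ to $u$ cannot occupy such a vector at time $s$. Hence $K$ can occur only at time $t$, with the path on $x_h$.

Each $x_j$ with $j\le h$ is first exchanged at time $j+1$. Working backwards, the only way to reach $x_h$ by time $t$ is

$$u\to y\to x_1\to\cdots\to x_h,$$

which uses $J$ at every earlier time. Each $z_j$ is last exchanged at time $t+j$. Working forwards, the only way to return from $x_h=z_1$ is

$$z_1\to\cdots\to z_\ell\to y\to u,$$

which uses $J$ at every later time. Thus $J\cdots JKJ\cdots J$, with $K$ at time $t$, is the only word with a letter $K$ and nonzero value.

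### 4. Optimality for $d=3$ and $d=2$

For $d=3$, take $(p,q)=(1,2)$, $k=9$, and the basis $u,y',x_0,\dots,x_6$.

At times $1$ and $9$, the matrix $\hat J_s$ exchanges $u$ and $x_0$, annihilates $x_1,\dots,x_4$, and equals $-1$ on $y',x_5,x_6$. At times $2\le s\le8$, it exchanges $u$ and $y'$, and equals $\hat K_s-\mathbb 1$ on $\operatorname{span}(x_0,\dots,x_6)$. Here $\hat K_s$ is the following rank-four idempotent on that span.

- For $2\le s\le7$, it sends both $x_{s-2}$ and $x_{s-1}$ to $x_{s-1}$. It fixes three other vectors among $x_1,\dots,x_6$ and annihilates the remaining basis vectors.
- For $s=8$, it sends $x_6$ to $x_6+x_0$, fixes $x_1,x_2,x_3$, and annihilates $x_0,x_4,x_5$.

The multiplicities are $1,4,4$ at every time, so Lemma 2 applies.

For $i\ge1$, a path can enter $x_i$ only at time $i+1$ and leave it only at time $i+2$. The only path from $u$ to $u$ that visits any of $x_1,\dots,x_6$ is therefore

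$$u\to x_0\to x_1\to\cdots\to x_6\to x_0\to u,$$

and it moves at all nine times. Every nonzero entry of every $\hat K_s$ involves one of $x_1,\dots,x_6$. So a word with a letter $K$ and nonzero value has no letter $\mathbb 1$. The word $JK\cdots KJ$ receives a nonzero contribution from exactly this path.

For $d=2$, we use a standard example [6]. Take $\rho=\mathbb I/2$, measure $\sigma_z$ at three times, and rotate by $\pi/2$ about the $y$ axis between them. Every pair of times satisfies MR, because the nonselective state stays maximally mixed. The first and third outcomes are opposite if the middle measurement is omitted, and independent if it is made. ∎
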